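\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{problem}{Problem}

\DeclareMathOperator{\MST}{MST}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cost}{cost}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A Simple Optimal Algorithm for the Stacker Crane Problem\\ on Fixed Topologies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Stacker Crane Problem (SCP) asks for a shortest closed route that serves $p$ pickup and delivery requests, one at a time, in a graph with $n$ vertices. Chen, Shi and Xu proved that on every fixed topology it can be solved in $O(\MST(n)+p)$ time, where $\MST(n)$ is the time needed for a minimum spanning tree on $n$ edges. Their proof relies on Megiddo's multidimensional search, through an algorithm of Zemel, and on a proximity theorem proved in a residual graph.

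We give a short, self-contained proof of the same bound. One inequality about absolute values yields the proximity theorem, and also shows that binary search can replace multidimensional search. As a by-product, the dependence on the cycle rank $r$ drops from doubly exponential to $2^{O(r\log r)}$.
\end{abstract}

\section{Introduction}

A stacker crane moves along the edges of a weighted graph and holds one item at a time. Each item has to be carried directly from its source to its destination. The stacker crane problem (SCP) is to serve all items and return to the starting point as cheaply as possible.

Frederickson, Hecht and Kim introduced the problem and gave a $9/5$-approximation \cite{FHK78}. It remains NP-hard on trees \cite{FG93}. Atallah and Kosaraju solved it exactly on paths and cycles \cite{AK88}, and Frederickson showed that these two cases have the complexity of the minimum spanning tree problem \cite{Fre93}.

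Chen, Shi and Xu extended this running time to the subdivisions of any fixed graph \cite{CSX}. They compute a min-cost circulation, prove that the circulation of some optimal tour is close to it, and try all nearby circulations. The first two steps carry the weight of their proof. One calls Zemel's extension \cite{Zem84} of Megiddo's fixed-dimension linear programming algorithm \cite{Meg84}. The other passes through residual graphs, a notion of elementary circulation, and a sharpened flow decomposition theorem.

\paragraph*{Our Contributions}

We prove the $O(\MST(n)+p)$ bound of \cite{CSX} for every fixed topology (Theorem~\ref{thm:main}) without these tools. We keep the outline of the algorithm, but derive both difficult steps from a single exchange inequality (Lemma~\ref{lem:exchange}). Beyond its calls to a minimum spanning tree routine, the algorithm needs only graph search, table lookup and binary search. All the steps are proved here, and no result of \cite{CSX} is assumed.

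\section{Preliminaries}

The input consists of an undirected \emph{base graph} $B=(V,E)$ and a set $R$ of arcs on $V$, the \emph{requests}. The endpoints of requests are \emph{terminals}. By a \emph{tour} we mean a closed walk in the mixed graph $(V,E\cup R)$ that uses every request exactly once, from tail to head. It may use the edges any number of times in either direction. Two graphs are \emph{topologically equivalent} when both arise by subdividing edges of one common graph. Fix a graph $H$.

\begin{problem}[SCP$(H)$]
The input is a simple $n$-vertex graph $B=(V,E)$ topologically equivalent to $H$, a set $R$ of $p$ requests, and costs $c:E\cup R\to\R_{\geq 0}$. The output is a tour of minimum cost.
\end{problem}

We assume that $p\geq 1$ and that $B$ is connected.\footnote{For disconnected $B$, take a maximal spanning forest in place of the tree $T$ below, and let $r$ count the edges outside it. A tour then exists exactly when $f_0$ and a connector exist, and the proofs are unchanged.} Let $m=|E|$, let $r=m-n+1$ be the \emph{cycle rank}, and let $k$ be the number of \emph{branch vertices}, those of degree at least $3$ in $B$. Both $r$ and $k$ depend only on $H$. We write $c(X)$ for the total cost of a set $X$. Arithmetic operations take unit time.

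A tour may need $\Theta(np)$ edge traversals, so it cannot be listed edge by edge within our time bound. We specify it by the number of times it uses each edge in each direction. Section~\ref{sec:discussion} shows that the order of the moves can be recovered in $O(n+p)$ further time.

Let $\MST(m)=\Omega(m)$ be the time needed for a minimum spanning tree of a graph with at most $m$ edges. Loops and parallel edges can be filtered out in linear time. One extra edge also costs only linear time: insert it, and delete the heaviest edge on the cycle it closes. Hence $\MST(m)=O(\MST(n))$ for fixed $r$.

\subsection{Circulations}

Orient the edges of $B$ arbitrarily. A \emph{circulation} is a map $f:E\cup R\to\Z$ with inflow equal to outflow at every vertex. Its cost is $c(f)=\sum_e c(e)|f(e)|$, and its support is $\supp(f)=\{e: f(e)\neq0\}$. A tour defines a circulation by counting forward traversals minus backward traversals. A circulation that vanishes on $R$ is a \emph{circulation of $B$}.

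A \emph{unit cycle flow} sends one unit around a cycle of $B$. Every circulation $\Delta$ of $B$ has a \emph{conformal decomposition} $\Delta=D_1+\dots+D_q$: each $D_j$ is a unit cycle flow, repetitions are allowed, and $D_j(e)\Delta(e)>0$ whenever $D_j(e)\neq0$. To obtain one, follow the flow until a vertex repeats, subtract the cycle found, and continue.

\subsection{Cycle space}

Fix a spanning tree $T$ of $B$, and let $e_1,\dots,e_r$ be the edges outside it. Any integer values on $R$ and $e_1,\dots,e_r$ extend uniquely to a circulation. The extension is found in $O(m+p)$ time by enforcing conservation from the leaves of $T$ inward. In particular, at most $r$ circulations of $B$ can be linearly independent.

For $\lambda\in\Z^r$, let $f_\lambda$ be the circulation with value $1$ on every request and value $\lambda_i$ on $e_i$. If $C_i$ is the unit cycle flow in $T+e_i$ with $C_i(e_i)=1$, then
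\[
  f_\lambda=f_0+\lambda_1C_1+\dots+\lambda_rC_r .
\]
Put $I=\{-p,\dots,p\}$. The \emph{feasible} circulations are the $f_\lambda$ with $\lambda\in I^r$, and a \emph{min-cost circulation} is a cheapest one among them.

\subsection{Techniques}

As in \cite{AK88,Fre93,CSX}, the algorithm has three steps.
\begin{enumerate}
  \item Compute a min-cost circulation $f$.
  \item List the feasible circulations $h$ with $\|h-f\|_\infty\leq r$.
  \item Complete each $h$ to a tour, and keep the best result.
\end{enumerate}

The radius $r$ in the second step is due to Chen, Shi and Xu. They cancel cycles in an optimal tour while checking that it stays connected, and then bound what is left by an induction on the cycle rank. We describe a tour by two \emph{independent} objects, a circulation and a set of edges that connects the requests. The circulation can then be moved toward $f$ in a single step, with no connectivity to check.

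Moving part of a conformal decomposition from one solution to another is the classical route to proximity theorems \cite{CGST86,HS90}. Mannens et al.\ used it to compare connected flows with unrestricted ones \cite{MNSS21}. Without the term $2c(Z)$, our Lemma~\ref{lem:exchange} is a standard property of separable convex functions (see \cite{Onn09}). That term pays for keeping an edge in the tour when its flow drops to zero.

For the first step, we use the fact that the time budget contains $p$, while every coordinate of $\lambda$ has only $2p+1$ values. Tables of size $O(p)$ give the cost of any feasible circulation in constant time. The exchange inequality then justifies $r$ nested binary searches.

The third step is a Steiner tree problem, as in \cite{CSX}. We solve it as they do, by degree reductions \cite{Duin00} and Hakimi's enumeration \cite{Hak71}, and include the short argument.

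\section{Proximity result}

\subsection{Connectors}

A set $S\subseteq E$ is a \emph{connector} if all terminals lie in one component of $(V,S\cup R)$, with directions ignored. This condition does not refer to any circulation. For a feasible circulation $g$, define
\[
  \cost(g,S)=c(g)+2c\bigl(S\setminus\supp(g)\bigr).
\]

\begin{lemma}\label{lem:pairs}
The minimum cost of a tour equals the minimum of $\cost(g,S)$ over feasible circulations $g$ and connectors $S$. A minimizing pair gives an optimal tour in $O(m+p)$ time.
\end{lemma}

\begin{proof}
Some optimal tour follows a simple path from each request to the next. It uses every edge at most $p$ times, so its circulation $g$ is feasible. The edges it uses form a connector $S$. It traverses each $e$ at least $|g(e)|$ times, and each edge of $S\setminus\supp(g)$ at least twice. Thus it costs at least $\cost(g,S)$.

Conversely, given $g$ and $S$, take $|g(e)|$ copies of each $e\in E\cup R$, directed along the flow, and two opposite copies of each edge of $S\setminus\supp(g)$. This directed multigraph has total cost $\cost(g,S)$, and every in-degree equals the corresponding out-degree. It contains a copy of each member of $S\cup R$, so one component holds all requests. An Euler tour of that component is a tour of cost at most $\cost(g,S)$. One graph search finds the component, and hence the traversal counts.
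\end{proof}

\subsection{Exchanging Cycles}

\begin{lemma}\label{lem:exchange}
Let $f$ and $g$ be feasible circulations, and let $D$ be the sum of some of the terms in a conformal decomposition of $g-f$. Then $h=f+D$ and $h'=g-D$ are feasible, and
\[
  c(h)+c(h')+2c(Z)\leq c(f)+c(g),
  \qquad\text{where } Z=\bigl(\supp(f)\cap\supp(g)\bigr)\setminus\supp(h).
\]
\end{lemma}

\begin{proof}
For every $e$, the numbers $h(e)$ and $h'(e)$ lie between $f(e)$ and $g(e)$ and have sum $f(e)+g(e)$. So $h$ and $h'$ are feasible, and convexity of the absolute value gives
\[
  |h(e)|+|h'(e)|\leq|f(e)|+|g(e)|.
\]
If $e\in Z$, then $f(e)$ and $g(e)$ are nonzero integers on opposite sides of $h(e)=0$. The left side is then $|f(e)+g(e)|\leq|f(e)|+|g(e)|-2$. Multiply by $c(e)$ and sum.
\end{proof}

\begin{theorem}\label{thm:proximity}
Let $f$ be a min-cost circulation. For every feasible circulation $g$ there is a feasible circulation $h$ with $\|h-f\|_\infty\leq r$ such that $\cost(h,S)\leq\cost(g,S)$ for all $S\subseteq E$.
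\end{theorem}

\begin{proof}
From a conformal decomposition of $g-f$, choose an inclusion-minimal family of terms whose supports cover $\supp(g-f)$. Let $D$ be its sum, and define $h,h',Z$ as in Lemma~\ref{lem:exchange}. By minimality, each chosen cycle has an edge that lies on no other chosen cycle. The chosen cycles are therefore linearly independent. So there are at most $r$ of them, and $\|h-f\|_\infty\leq r$.

The chosen cycles cover $\supp(g-f)$ and do not cancel, so $h(e)=f(e)$ implies $g(e)=f(e)$. In particular, $g$ vanishes wherever both $f$ and $h$ do, which means that $Z=\supp(g)\setminus\supp(h)$. Since $c(h')\geq c(f)$, Lemma~\ref{lem:exchange} gives $c(h)+2c(Z)\leq c(g)$. Hence
\[
  \cost(h,S)\leq c(h)+2c(Z)+2c\bigl(S\setminus\supp(g)\bigr)\leq\cost(g,S).\qedhere
\]
\end{proof}

\section{The algorithm}

It remains to find a min-cost circulation, and to find the best connector for a given circulation.

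\subsection{Min-Cost Circulation}

\begin{lemma}\label{lem:tables}
For fixed $r$, after $O(m+p)$ preprocessing time, $c(f_\lambda)$ can be evaluated in $O(1)$ time for any $\lambda\in I^r$.
\end{lemma}

\begin{proof}
For $a\in\{-1,0,1\}^r$, let $E_a$ be the set of edges $e$ with $(C_1(e),\dots,C_r(e))=a$. Then
\[
  c(f_\lambda)=c(R)+\sum_a\varphi_a(a\cdot\lambda),
  \qquad\text{where }\varphi_a(t)=\sum_{e\in E_a}c(e)\,|f_0(e)+t| .
\]
So it suffices to tabulate the $3^r$ functions $\varphi_a$ on the integers $t$ with $|t|\leq rp$. For an integer $x$, the quantity $|x+1|-2|x|+|x-1|$ is $2$ if $x=0$ and is $0$ otherwise. Therefore
\[
  \varphi_a(t+1)-2\varphi_a(t)+\varphi_a(t-1)=2c\bigl(\{e\in E_a: f_0(e)=-t\}\bigr).
\]
One pass over $E$ accumulates all the right sides in an array and computes all $\varphi_a(0)$ and $\varphi_a(1)$. The recurrence then gives each remaining entry in constant time.
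\end{proof}

\begin{theorem}\label{thm:circulation}
For fixed $r$, a min-cost circulation can be computed in $O(m+p)$ time.
\end{theorem}

\begin{proof}
For $0\leq i\leq r$ and $\lambda_1,\dots,\lambda_i\in I$, let $\Phi_i(\lambda_1,\dots,\lambda_i)$ be the minimum of $c(f_\lambda)$ over $\lambda_{i+1},\dots,\lambda_r\in I$. We want $\Phi_0$, and Lemma~\ref{lem:tables} evaluates $\Phi_r$.

Fix $i\geq1$ and $\lambda_1,\dots,\lambda_{i-1}$. We claim that $\psi(t)=\Phi_i(\lambda_1,\dots,\lambda_{i-1},t)$ is convex on $I$. For $|t|<p$, let $f$ and $g$ be circulations attaining $\psi(t-1)$ and $\psi(t+1)$. Then $g-f$ is $2$ on $e_i$ and $0$ on $e_1,\dots,e_{i-1}$. Some term $D$ of a conformal decomposition is thus $1$ on $e_i$ and $0$ on $e_1,\dots,e_{i-1}$. Both $f+D$ and $g-D$ take the values $\lambda_1,\dots,\lambda_{i-1},t$ on $e_1,\dots,e_i$, so Lemma~\ref{lem:exchange} gives $2\psi(t)\leq\psi(t-1)+\psi(t+1)$, as claimed.

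Binary search therefore finds the first $t$ with $\psi(t+1)\geq\psi(t)$, and this $t$ minimizes $\psi$. If there is none, $t=p$ does. So one evaluation of $\Phi_{i-1}$ takes $O(\log 2p)$ evaluations of $\Phi_i$. By recursion we obtain $\Phi_0$, and a vector $\lambda$ attaining it, from $O((\log 2p)^r)=O(p)$ evaluations of $\Phi_r$.
\end{proof}

\subsection{Min-Cost Connector for a Given Circulation}

\begin{theorem}\label{thm:connector}
Given a feasible circulation $h$, a connector $S$ minimizing $\cost(h,S)$ can be computed in $O(p+2^k\MST(m))$ time.
\end{theorem}

\begin{proof}
Give an edge $e$ weight $0$ if $h(e)\neq0$, and weight $2c(e)$ otherwise. In $B$, merge the two ends of every request into one terminal. We need a lightest tree containing all terminals of the resulting multigraph, and we may assume that its leaves are terminals.

While some non-terminal $v$ has degree at most $2$, remove it. If $v$ had two distinct neighbors, join them by a new edge that stands for the two old edges and has their total weight. The optimum is preserved, because such a tree can contain $v$ only by passing from one neighbor to the other. This takes linear time in total and raises no degree, so at most $k$ non-terminals survive.

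For each subset $X$ of the survivors, consider the subgraph induced by $X$ and the terminals. If it is connected, compute its minimum spanning tree. An optimal tree spans one of these at most $2^k$ subgraphs, so the lightest tree found is optimal. Expanding its edges gives $S$.
\end{proof}

\subsection{Putting Everything Together}

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.8\textwidth}
\begin{tabbing}
\qquad\=\qquad\=\kill
\underline{$\textsc{StackerCrane}(B,R,c)$:}\\
\> $\lambda\gets$ a minimizer of $c(f_\lambda)$ on $I^r$, by nested binary search\\
\> for each $\mu\in I^r$ with $\|\mu-\lambda\|_\infty\leq r$\\
\>\> $S_\mu\gets$ a connector minimizing $\cost(f_\mu,S)$\\
\> return the tour given by the cheapest pair $(f_\mu,S_\mu)$
\end{tabbing}
\end{minipage}}
\caption{The algorithm for SCP$(H)$.}
\label{fig:algo}
\end{figure}

\begin{theorem}\label{thm:main}
For every fixed graph $H$, the algorithm in Figure~\ref{fig:algo} solves SCP$(H)$ on $n$ vertices and $p$ requests in $O(\MST(n)+p)$ time.
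\end{theorem}

\begin{proof}
By Theorem~\ref{thm:proximity}, some pair $(f_\mu,S)$ of minimum cost has $\|f_\mu-f_\lambda\|_\infty\leq r$. Reading this bound on $e_1,\dots,e_r$ gives $\|\mu-\lambda\|_\infty\leq r$, so the loop reaches $\mu$. By Lemma~\ref{lem:pairs}, the returned tour is optimal.

The first and last lines take $O(m+p)$ time, by Theorem~\ref{thm:circulation} and Lemma~\ref{lem:pairs}. The loop has at most $(2r+1)^r$ iterations, and each takes $O(p+2^k\MST(m))$ time by Theorem~\ref{thm:connector}. Since $r$ and $k$ are constants and $m=n+r-1$, the total is $O(\MST(n)+p)$.
\end{proof}

As noted in \cite{CSX}, this time is best possible: the requests must be read, and the minimum spanning tree problem reduces in linear time to SCP on a path \cite{Fre93}.

\section{Discussion}\label{sec:discussion}

The proof also gives fixed-parameter tractability in $r$ and $k$. The tables have $3^r(2rp+1)$ entries. Since $(\ln x)^r\leq r!\,x$ for $x\geq1$, the nested search takes $2^{O(r)}r!\,p$ time. The factor hidden in Theorem~\ref{thm:main} is therefore $2^{k+O(r\log r)}$. The factor stated in \cite{CSX} contains a term $2^{O(2^r)}$ from the circulation step, which its authors single out for improvement.

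The order of the moves can be recovered in $O(n+p)$ time by merging consecutive empty moves, a device from the earlier work on paths, cycles and trees \cite{AK88,FG93}. Take the multigraph built from $(g,S)$ in Lemma~\ref{lem:pairs}, and split $B$ into $O(1)$ paths whose inner vertices have degree $2$. Treat each path once in each direction, measuring $g$ in that direction. Leave one copy of each arc in place, so that $\max(g(e)-1,0)$ spare copies of $e$ remain. Sweep along the path with a stack, opening runs when this number rises and closing runs when it falls or the path ends. At most $\|g\|_\infty\leq(r+1)p$ runs open at the start. By conservation, the number opened at an inner vertex is at most the number of requests incident with it. Replacing each run by one arc thus leaves $O(n+p)$ arcs. Degrees stay balanced, and the copies left in place preserve the components. An Euler tour of the component with the requests now lists the moves in linear time.

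Repeated requests need no change, provided that $p$ counts them with multiplicity. Chen, Shi and Xu remark that their algorithm also accepts multiplicities given as numbers, at no extra cost. For that extension our circulation step is slower. With total multiplicity $N$, it takes $O(n+N)$ time using the tables, or $O(p+n(\log 2N)^r)$ time without them.

\end{document}
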